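\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\bin}{\ \text{bounded in}\ }
\newcommand{\Step}[1]{\medskip\noindent{\bf Step #1}\par\nopagebreak\smallskip}

\title{A direct construction of weak solutions for viscous, compressible and heat-conducting liquids}
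\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler, self-contained proof of the theorem of Feireisl, Novotn\'y and Sun on global weak solutions for a heat-conducting liquid whose viscosity may decay at high temperature. The hypotheses and the notion of solution are unchanged. The approximation has two parameters and no artificial pressure. A single convexity inequality excludes both interior concentrations and oscillations of the density.
\end{abstract}

\tableofcontents

\section{Introduction}

The density $\vr$, velocity $\vu$ and temperature $\vt$ of a fluid filling a bounded domain $\Omega\subset\mathbb R^3$ obey the Navier--Stokes--Fourier system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\bS+\vr\vf,\\
\partial_t(\vr e)+\Div(\vr e\vu)-\Div(\kappa(\vt)\nabla\vt)&=\bS:\nabla\vu-p\Div\vu .
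\end{align}
Here $\vf$ is a given force and
\[
\bS=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I .
\]
The fluid adheres to a thermally insulating wall,
\begin{equation}\label{i4}
\vu=0,\qquad \nabla\vt\cdot\mathbf n=0\qquad\text{on }\partial\Omega .
\end{equation}
The pressure $p$, internal energy $e$ and entropy $s$ are functions of $(\vr,\vt)$ linked by Gibbs' relation
\begin{equation}\label{gibbs}
\vt\,{\rm d}s={\rm d}e+p\,{\rm d}(1/\vr).
\end{equation}

In a liquid the pressure has a stiff ``cold'' component, and the viscosities $\mu,\eta$ may tend to zero as $\vt\to\infty$. The main result of Feireisl, Novotn\'y and Sun \cite[Theorem 3.1]{FNS} is the existence of global weak solutions in this situation. Our aim is a simpler proof of that theorem. We do not revisit the uniqueness and regularity statements that follow it in \cite{FNS}.

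The theory of large weak solutions goes back to Lions \cite{Li} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. The proof in \cite{FNS} derives the a priori bounds and refers elsewhere for the rest. It adapts the three-level construction of \cite[Chapter 3]{FN09} and then takes a fourth limit by the compactness theory of \cite{FN05}. This route involves quasilinear parabolic theory, Bogovskii's operator, the div-curl lemma and commutator estimates of Coifman--Meyer type. We know of no other proof. The newer constructions in \cite{CMZ,HPZ,LZ} concern barotropic flow, and the convergence theorem of \cite{FLSY} assumes constant coefficients and uniformly bounded numerical solutions.

The present proof needs none of the four tools just listed. It rests on two points.
\begin{itemize}
\item The same term $\ep\Delta$ is added to the balances of mass, momentum and internal energy. The only other parameter is a Galerkin dimension. Approximate solutions come from linear parabolic theory and fixed point theorems, and the energy and entropy balances are passed to the limit only once.
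\item The function $\vr^{\gamma/3}$, where $\gamma>3$ is the growth exponent of the cold pressure, and the potential $\Psi=\Delta^{-1}\Div(\vr\vu)$ are then governed by the same drift-diffusion operator. The chain rule for a convex function of a linear combination of the two gives inequality \eqref{key}. It replaces both the improved pressure estimate and the effective viscous flux identity.
\end{itemize}

We have not found \eqref{key} in the literature, but much of what surrounds it is borrowed. The thermodynamic inequalities and the first three steps of the uniform bounds follow \cite{FN05,FNS}, and the monotonicity argument for the temperature follows \cite{FN09}. A Galerkin velocity is coupled with a diffusive density in \cite{FNP}. Equal diffusion of all conserved quantities is classical for the Euler system, see \cite{GP}. The equation for $\Psi$, the product lemma and the use of $\vr\log\vr$ come from \cite{Li}, and the commutator with a variable viscosity from \cite{F04}. Sums of $\Psi$ and a function of $\vr$ were used in \cite{VK} to bound the density. Truncating the difference between a sequence and an approximation of its limit is an idea familiar from \cite{BM}, and test fields built from the distance to the boundary appear in \cite{Ku}. All these steps are proved below.

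Section \ref{P} contains the hypotheses and the tools. In Section \ref{g} we state the theorem, construct approximate solutions and estimate them. Section \ref{c} establishes their compactness, and Section \ref{f} completes the proof.

\section{Preliminaries, hypotheses}\label{P}

We write $\Omega_T=(0,T)\times\Omega$ and $L^{l_1}L^{l_2}=L^{l_1}(0,T;L^{l_2}(\Omega))$, and similarly for Sobolev spaces. Unless a domain is shown, $\int$ is taken over $\Omega$, while $\iint$ and $L^l$ refer to $\Omega_T$. ``Bounded in $L^{1+}$'' means bounded in $L^l$ for some $l>1$. The notation $A\approx B$ means $c^{-1}B\le A\le cB$. A bar denotes a weak limit in $L^1$. Subsequences are not relabelled.

\subsection{Constitutive relations}\label{hyp1}

Let $p=p_F+\frac a3\vt^4$, $e=e_F+a\vt^4/\vr$ and $s=s_F+\frac{4a}3\vt^3/\vr$ satisfy \eqref{gibbs}, where $a>0$. As in \cite{FNS}, we assume $p\in C^2((0,\infty)^2)\cap C^1([0,\infty)^2)$ and
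\begin{gather}
\partial_\vr p_F>0,\qquad p_F(0,\vt)=0,\qquad
\underline p\,\vr^\gamma\le p_c(\vr):=p_F(\vr,0)\le\Ov p\,(1+\vr)^\gamma,\label{P1}\\
|\partial_\vt p_F|\le c(1+\vr^{\gamma/3}+\vt^3)\quad\text{for }0<\vt<\Theta_c(\vr),\qquad
\Theta_c(\vr)\ge c_0\vr^{\gamma/4}-1,\label{P2}
\end{gather}
with $\underline p,c_0>0$. The energy satisfies $e_F\ge0$, $e_F\to0$ as $(\vr,\vt)\to(0,0)$, and
\begin{equation}\label{P3}
c_v:=\partial_\vt e_F\in C([0,\infty)^2),\qquad c_v\approx(1+\vt)^\omega .
\end{equation}
Throughout, $\gamma>3$ and $0\le\omega\le\frac12$.

\subsection{Transport coefficients}\label{hyp2}

The viscosities belong to $W^{1,\infty}(0,\infty)$, the conductivity is a Borel function, and
\begin{equation}\label{P4}
\mu(\vt)\approx\eta(\vt)\approx(1+\vt)^{-\beta},\qquad \kappa(\vt)\approx(1+\vt)^\alpha .
\end{equation}

\subsection{Thermodynamic functions per unit volume}

Set
\[
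E=\vr e,\quad S=\vr s,\quad F=E-\vt S,\quad P(\vr)=E(\vr,0+),\quad Q=E-P,\quad \pi=p-p_c ,
\]
and $e_c(\vr)=\int_1^\vr p_c(z)z^{-2}\,{\rm d}z$. By \eqref{gibbs} and \eqref{P3},
\begin{equation}\label{T0}
S=-F_\vt,\quad p=\vr F_\vr-F,\quad \vr F_{\vr\vr}=p_\vr>0,\quad
\vt S_\vt=Q_\vt\approx\vt^3+\vr(1+\vt)^\omega .
\end{equation}

\begin{Lemma}\label{LT}
$E$ extends continuously to $[0,\infty)^2$, and $S$ to $[0,\infty)\times(0,\infty)$, with $E(0,\vt)=a\vt^4$ and $S(0,\vt)=\frac{4a}3\vt^3$. The difference $P/\vr-e_c$ is constant. Moreover,
\begin{gather}
\vr P'-P=p_c,\qquad P\ge0,\qquad P''\ge0,\qquad Q\approx\vt Q_\vt,\label{T1}\\
|\pi|\le c\,\Pi,\qquad 1+p\approx1+E\approx1+\vr^\gamma+\vt^4,\label{T2}\\
|S|\le c\,\Sigma,\qquad S\le c(1+E)-c^{-1}\vr|\log\vt|,\label{T3}
\end{gather}
where $\Pi=1+\vt^4+\vt\vr^{\gamma/3}$ and $\Sigma=1+\vr^{\gamma/3}+\vt^3+\vr(\vt+|\log\vt|)$.
\end{Lemma}

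\begin{proof}
Gibbs' relation gives $\vr^2\partial_\vr e_F=p_F-\vt\partial_\vt p_F$ and $\vr^2\partial_\vr s_F=-\partial_\vt p_F$. Integrate the first identity in $\vr$ and let $\vt\to0$. This shows that $P/\vr=e_c+\text{const}$, a nonnegative nondecreasing function. Since $p_c$ is nondecreasing and $Q=a\vt^4+\vr\int_0^\vt c_v$, we obtain \eqref{T1} and all assertions on $E$.

Let $\vr_*=((1+\vt)/c_0)^{4/\gamma}$. For $\vr\ge\vr_*$, integration of \eqref{P2} gives $|\pi|\le c\Pi$. For $\vr<\vr_*$, monotonicity gives
\[
|p_F(\vr,\vt)-p_c(\vr)|\le p_F(\vr_*,\vt)+p_c(\vr_*)\le c(1+\vt^4).
\]
The two-sided bound on $p$ now follows from \eqref{P1}, $p\ge\frac a3\vt^4$ and $\vt\vr^{\gamma/3}\le\vt^4+\vr^{4\gamma/9}$.

Finally, $|\partial_\vt p_F(\vr,1)|\le c(1+\vr^{\gamma/3})$ for all $\vr$, by \eqref{P2} and continuity, and $\partial_\vt p_F(0,1)=0$. Hence $\vr s_F(\vr,1)$ is bounded in modulus by $c(1+\vr^{\gamma/3})$ and tends to zero as $\vr\to0$. Integrating $S_\vt$ from $1$ to $\vt$ gives the assertions on $S$.
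\end{proof}

\subsection{Weak convergence and renormalization}

Egorov's theorem yields the following rule.
\begin{itemize}
\item[(E)] If $h_j\to h$ a.e., $v_j\rightharpoonup v$ in $L^1$, and $h_jv_j$ is equi-integrable, then $h_jv_j\rightharpoonup hv$ in $L^1$.
\end{itemize}
A bounded sequence $v_j$ in $L^{l_1}L^{l_2}$ is called \emph{$x$-equicontinuous} there if $v_j(t,x+y)-v_j(t,x)\to0$ in $L^{l_1}L^{l_2}_{\rm loc}$ as $y\to0$, uniformly in $j$. The next lemma is a variant of \cite[Lemma 5.1]{Li} and holds on any bounded cylinder.

\begin{Lemma}\label{Lprod}
Let $g_j\rightharpoonup g$ and $v_j\rightharpoonup v$ in $L^1$, and let $1\le l_1,l_2<\infty$. Suppose that $v_j$ is $x$-equicontinuous in $L^{l_1}L^{l_2}$ and $g_j$ is bounded in $L^{l_1'}L^{l_2'}\cap L^\infty L^1$. Suppose also that $t\mapsto\int g_j\phi$ converges in measure for each $\phi\in C_c^\infty(\Omega)$, as is the case if these functions are bounded in $BV(0,T)$. Then $g_jv_j\to gv$ in distributions.
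\end{Lemma}

\begin{proof}
It suffices to take a test function $\varphi=\psi(t)\phi(x)$. Let $[\,\cdot\,]_h$ denote mollification in $x$ with an even kernel. Then
\[
\iint\varphi g_jv_j=\iint[\varphi g_j]_h\,v_j+\iint\varphi g_j\,(v_j-[v_j]_h).
\]
The last integral tends to zero with $h$, uniformly in $j$. For fixed $h$, $[\varphi g_j]_h\to[\varphi g]_h$ boundedly and in measure, so (E) applies to the first integral on the right.
\end{proof}

Let $\Delta^{-1}$ be the Newtonian potential, $\cR_{ik}=\partial_i\partial_k\Delta^{-1}$, and $[v,\cR_{ik}]z=v\cR_{ik}z-\cR_{ik}(vz)$. Functions on $\Omega$ are extended by zero.

\begin{Lemma}\label{Lcom}
Let $1<l_1,l_2<\infty$ and $1/l=1/l_1+1/l_2<1$. Then
$\|[v,\cR_{ik}]z\|_{L^l(\Omega)}\le c\|v\|_{L^{l_1}(\Omega)}\|z\|_{L^{l_2}(\Omega)}$.
If $v$ ranges over a compact subset of $L^{l_1}(\Omega)$ and $z$ over a bounded subset of $L^{l_2}(\Omega)$, the commutators form a precompact subset of $L^l(\Omega)$.
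\end{Lemma}

\begin{proof}
The estimate follows from the Calder\'on--Zygmund theorem. By a finite net argument, it reduces the second claim to a single $v\in C_c^\infty(\Omega)$. For such $v$ the commutator has a kernel bounded by $c|x-y|^{-2}$, so it is compact on $L^{l_2}(\Omega)$.
\end{proof}

We quote the renormalization theorem of DiPerna and Lions \cite{DL}, see also the appendix of \cite{FN09}.
\begin{itemize}
\item[(DL)] Let $0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega))$ and $\vu\in L^{3/2}W_0^{1,3/2}$, extended by zero, solve \eqref{i1} in $(0,T)\times\mathbb R^3$. Since $\frac1\gamma+\frac23\le1$, we have $\vr\in C([0,T];L^1(\Omega))$ and
\begin{equation}\label{ren}
\Big[\int B(\vr)\varphi\Big]_0^\tau=\int_0^\tau\!\!\int B(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)+\big(B(\vr)-\vr B'(\vr)\big)\varphi\Div\vu
\end{equation}
for all $\tau\in[0,T]$, $\varphi\in C^\infty(\Ov{\Omega_T})$, and all $B\in C^1[0,\infty)$ that are constant for large $\vr$.
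\end{itemize}
Identity \eqref{ren} extends to $B\in C[0,\infty)\cap C^1(0,\infty)$ with
\begin{equation}\label{renB}
|B|+\vr|B'|\le c(1+\vr^{\gamma/3}),\qquad \vr B'(\vr)\to0\ \text{ as }\vr\to0 .
\end{equation}
To see this, apply it to $B(h+\chi_h(\vr))$, where $\chi_h$ is a smooth concave truncation at height $1/h$, and let $h\to0$ by dominated convergence.

\section{Existence theory}\label{g}

\subsection{Weak solutions}\label{WS}

In the brackets below, the value at $t=0$ is computed from the data $[\vr_0,\vt_0,\vu_0]$. Following \cite{FNS}, a triple $[\vr,\vt,\vu]$ is a \emph{weak solution} of \eqref{i1}--\eqref{i4} if it has the following properties.

\medskip\noindent\emph{Equation of continuity.} Identity \eqref{ren} holds for $B(\vr)=\vr$ and for all $B$ as in (DL).

\medskip\noindent\emph{Momentum balance.} For all $\tau\in[0,T]$ and $\varphi\in C_c^\infty([0,T]\times\Omega;\mathbb R^3)$,
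\begin{equation}\label{w2}
\Big[\int\vr\vu\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int\vr\vu\cdot\partial_t\varphi+(\vr\vu\otimes\vu-\bS):\nabla\varphi+p\Div\varphi+\vr\vf\cdot\varphi .
\end{equation}

\noindent\emph{Entropy, total energy and thermal energy.} For a.a.\ $\tau\in(0,T)$,
\begin{align}
\Big[\int S\varphi\Big]_0^\tau&\ge\int_0^\tau\!\!\int S\partial_t\varphi+(S\vu-\kappa\nabla\log\vt)\cdot\nabla\varphi+\sigma\varphi,\label{w3}\\
\Big[\psi\int\big(\tfrac12\vr|\vu|^2+E\big)\Big]_0^\tau&=\int_0^\tau\!\!\int\psi'\big(\tfrac12\vr|\vu|^2+E\big)+\psi\vr\vf\cdot\vu,\label{w4}\\
\Big[\psi\int\vr(e-e_c)\Big]_0^\tau&\ge\int_0^\tau\!\!\int\psi'\vr(e-e_c)+\psi\big(\bS:\nabla\vu-\pi\Div\vu\big),\label{w5}
\end{align}
where
\[
\sigma=\vt^{-1}\,\bS:\nabla\vu+\kappa|\nabla\log\vt|^2 .
\]
Here $0\le\varphi\in C^\infty(\Ov{\Omega_T})$ and $\psi\in C^\infty[0,T]$, with $\psi\ge0$ in \eqref{w5}. By Lemma \ref{LT} and conservation of mass, $\vr(e-e_c)$ may be replaced by $Q$ in \eqref{w5}.

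\begin{Remark}
We have corrected three evident misprints in the arXiv text of \cite{FNS}: the expression for $\sigma$ in the entropy inequality, an extra factor $\vr$ in $e_c$, and the missing sign condition on $\psi$ in \eqref{w5}.
\end{Remark}

\subsection{Global in time weak solutions}

\begin{Theorem}[{\cite[Theorem 3.1]{FNS}}]\label{Tmain}
Let $\Omega\subset\mathbb R^3$ be a bounded $C^{2+\nu}$ domain, $0<\nu<1$, and let $T>0$. Assume the hypotheses of Sections \ref{hyp1} and \ref{hyp2} with
\[
\gamma>3,\qquad 0\le\omega\le\tfrac12,\qquad 0\le\beta\le4,\qquad \alpha\ge\tfrac{16}3+\beta .
\]
Let $\vf\in L^\infty(\Omega_T;\mathbb R^3)$ and $\vu_0\in L^2(\Omega;\mathbb R^3)$, and let $\vr_0,\vt_0\in L^\infty(\Omega)$ be bounded below by positive constants. Then there is a weak solution with $\vr\ge0$, $\vt>0$ a.e.\ and
\begin{gather*}
\vr\in C([0,T];L^1(\Omega))\cap C_{\rm weak}([0,T];L^\gamma(\Omega)),\\
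\vt\in L^\infty L^4\cap L^2W^{1,2}\cap L^\alpha L^{3\alpha},\qquad \vu\in L^{3/2}W_0^{1,3/2}.
\end{gather*}
\end{Theorem}

The proof takes up the remainder of the paper.

\subsection{Approximate solutions}

Let $X_n\subset C_c^\infty(\Omega;\mathbb R^3)$ be increasing finite-dimensional spaces whose union is dense in $C_c^\infty(\Omega;\mathbb R^3)$ for the $C^2$ norm. Choose $\vu_{0,n}\in X_n$ converging to $\vu_0$ in $L^2(\Omega)$. Choose smooth $\vr_{0,n},\vt_{0,n}$ that are constant near $\partial\Omega$, lie between two fixed positive constants, and converge a.e.\ to $\vr_0,\vt_0$.

We smooth the constitutive functions by averaging over dilations. Let $\xi_n$ be a smooth probability density supported in $\{|y-1|\le\frac1{2n}\}$, and put
\begin{equation}\label{avg}
h_n(\vr,\vt)=\int_{\mathbb R^2}h(y\vr,z\vt)\,\xi_n(y)\xi_n(z)\,{\rm d}y\,{\rm d}z
\quad\text{for }h=F,\,E,\,P,\,Q,\,p,\,p_c,\,\pi,\,\kappa .
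\end{equation}
Let $S_n=-\partial_\vt F_n$. Dilations commute with $\vr\partial_\vr$ and $\vt\partial_\vt$. Therefore the averaged functions satisfy $E_n=F_n+\vt S_n$ and \eqref{P4}--\eqref{T3}, with constants independent of $n$. As $n\to\infty$, $\kappa_n\to\kappa$ a.e., and the other functions converge locally uniformly on $[0,\infty)\times(0,\infty)$. In the rest of Section \ref{g} we use the averaged functions and omit the index $n$.

For $0<\ep\le1$ set
\[
\cL z=\partial_tz+\Div(z\vu)-\ep\Delta z,\qquad K(\vt)=\int_0^\vt\kappa,\qquad
D=\bS:\nabla\vu+\ep(1+\vr)|\nabla\vu|^2 .
\]
We look for $\vr,\vt>0$ with zero normal derivatives on $\partial\Omega$, and for $\vu(t)\in X_n$, which take the above data and satisfy
\begin{align}
\cL\vr&=0,\label{A1}\\
\int\cL(\vr\vu)\cdot\phi+(\bS+\ep\nabla\vu):\nabla\phi&=\int p\Div\phi+\vr\vf\cdot\phi\qquad(\phi\in X_n),\label{A2}\\
\cL E-\Delta K(\vt)&=D-p\Div\vu .\label{A3}
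\end{align}
The chain rule turns \eqref{A1} into
\begin{equation}\label{A4}
\cL B(\vr)=(B-\vr B')\Div\vu-\ep B''|\nabla\vr|^2 .
\end{equation}
Taking $B=P$, we see that \eqref{A3} is equivalent to
\begin{equation}\label{A5}
\cL Q-\Delta K(\vt)=D+\ep P''|\nabla\vr|^2-\pi\Div\vu .
\end{equation}
By \eqref{A1}, $\vu\cdot\cL(\vr\vu)=\cL(\frac12\vr|\vu|^2)+\ep\vr|\nabla\vu|^2$. Thus $\phi=\vu$ in \eqref{A2} gives
\begin{equation}\label{A6}
\ddt\int\tfrac12\vr|\vu|^2+\int D=\int p\Div\vu+\vr\vf\cdot\vu .
\end{equation}
Finally, ${\rm d}E=\vt\,{\rm d}S+F_\vr\,{\rm d}\vr$ and $E+p=\vt S+\vr F_\vr$. Since $S_\vr=-F_{\vr\vt}$, it follows that
\begin{equation}\label{A7}
\vt\,\cL S=\cL E+p\Div\vu+\ep\big(S_\vt|\nabla\vt|^2+F_{\vr\vr}|\nabla\vr|^2\big)\ge\Delta K(\vt)+D .
\end{equation}
The regularity below justifies these calculations. Let $\mathcal W$ be the space of $w\in L^2W^{2,2}$ with $\partial_tw\in L^2$ and zero normal derivative.

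\begin{Proposition}\label{Papp}
Problem \eqref{A1}--\eqref{A3} has a solution such that $\vu$ is Lipschitz in time, $(\vr,\vt)$ ranges in a compact subset of $(0,\infty)^2$, and every smooth function of $(\vr,\vt)$ belongs to $\mathcal W$.
\end{Proposition}

\begin{proof}
Fix $\vv\in\mathcal X=C^{1/2}([0,T];X_n)$. We first solve \eqref{A1} and \eqref{A5} with $\vv$ in place of $\vu$. In Steps 1 and 2, constants may depend on $n$, $\ep$ and a bound for $\|\vv\|_{\mathcal X}$.

\Step{1: Density}
Equation \eqref{A1} is a linear Neumann problem with H\"older coefficients and compatible data. By Schauder theory \cite[Chapter IV, Theorem 5.3]{LSU}, it has a unique solution $\vr\in C^{1+\nu/2,\,2+\nu}(\Ov{\Omega_T})$, which is bounded in terms of $\|\vv\|_{\mathcal X}$ and depends continuously on $\vv$. The maximum principle gives
\begin{equation}\label{max}
|\log\vr|\le\sup|\log\vr_{0,n}|+\|\Div\vv\|_{L^1L^\infty}.
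\end{equation}

\Step{2: Temperature}
For fixed $\vr$, the map $\vt\mapsto w=\ep Q(\vr,\vt)+K(\vt)$ is an increasing diffeomorphism of $(0,\infty)$. Let a dot denote $\partial_t+\vv\cdot\nabla$, and put $A=\ep+\kappa/Q_\vt$. Then $\dot w=A\dot Q-(A-\ep)Q_\vr\dot\vr$, so \eqref{A5} becomes
\[
\dot w-A\Delta w=g,\qquad g=A\big(D+\ep P''|\nabla\vr|^2-(Q+\pi)\Div\vv\big)-(A-\ep)Q_\vr\dot\vr .
\]
Here $A$ and $g$ are continuous functions of $(t,x,w)$.

We have $|Q_\vr|\le cQ$, by an integration by parts in \eqref{avg}. We also have $|\pi|\le cQ$, by $p\in C^1([0,\infty)^2)$ for $\vt\le1$ and by \eqref{T2} for $\vt\ge1$. Moreover, $AQ\le\ep Q+c\kappa\vt\le cw$ and $\ep\le A\le c(1+w)$. Hence, for some $\Lambda>0$,
\begin{equation}\label{gb}
-\Lambda w\le g\le\Lambda(1+w).
\end{equation}

Consider first the linear problem
\begin{equation}\label{lin}
\dot w-\tilde A\Delta w+\Lambda w=h\in L^2,\qquad w(0)=w_0\in W^{1,2}(\Omega),
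\end{equation}
with a bounded measurable coefficient $\tilde A\ge\ep$. Multiplication by $-\Delta w$ bounds $\nabla w$ and $\Delta w$ in $L^2$, and the equation then bounds $w$ in $\mathcal W$. By the method of continuity, \eqref{lin} has a unique solution in $\mathcal W$. Applied to differences, the same estimate shows that $w$ depends continuously on $h$, and on $\tilde A$ under bounded convergence in measure. Nonnegative $h,w_0$ give $w\ge0$. For smooth $\tilde A$ this is the weak maximum principle, and the general case follows by approximation.

Now take $w_0=\ep Q(\vr_{0,n},\vt_{0,n})+K(\vt_{0,n})$ and let
\[
\mathcal C=\big\{\tilde w\in L^2:\ e^{-\Lambda t}\min w_0\le\tilde w\le e^{\Lambda t}(1+\max w_0)-1\big\}.
\]
For $\tilde w\in\mathcal C$, solve \eqref{lin} with $\tilde A=A(\cdot,\tilde w)$ and $h=g(\cdot,\tilde w)+\Lambda\tilde w$. By \eqref{gb}, $0\le h\le\Lambda(1+2\tilde w)$. The two bounds defining $\mathcal C$ are therefore a subsolution and a supersolution, and $w\in\mathcal C$. The map $\tilde w\mapsto w$ is continuous and compact, so it has a fixed point by Schauder's theorem. This solves \eqref{A5}. As $w\in\mathcal W\cap L^\infty$, the Gagliardo--Nirenberg inequality gives $\nabla w\in L^4$. Hence smooth functions of $(\vr,w)$ lie in $\mathcal W$.

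The solution is unique in this class. For two solutions, subtract the equations \eqref{A5} and multiply by $\operatorname{sgn}(Q_1-Q_2)=\operatorname{sgn}(w_1-w_2)$. We have $\int\operatorname{sgn}(w_1-w_2)\Delta(w_1-w_2)\le0$, and the right side of \eqref{A5} is locally Lipschitz in $Q$. So $\ddt\int|Q_1-Q_2|\le c\int|Q_1-Q_2|$, and $Q_1=Q_2$. Uniqueness and the bound in $\mathcal W$ show that $\vv\mapsto\vt$ is continuous into $L^2$.

\Step{3: Velocity}
With these $\vr,\vt$, and with $\cL$ formed from $\vv$, \eqref{A2} is a linear system of ordinary differential equations for $\vu$. Its mass matrix $\int\vr\,\phi\cdot\phi'$ is positive definite. The solution $\vu=\mathcal T\vv$ is Lipschitz in time, and $\mathcal T:\mathcal X\to\mathcal X$ is continuous and compact. By Schaefer's theorem, it remains to bound all solutions of $\vv=\theta\,\mathcal T\vv$, $0<\theta\le1$.

Such a $\vv$ satisfies \eqref{A2} and \eqref{A6} with the right sides multiplied by $\theta$. Adding $\theta$ times the integral of \eqref{A3}, we find
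\[
\ddt\int\big(\tfrac12\vr|\vv|^2+\theta E\big)\le\int\vr|\vf||\vv| .
\]
Mass is conserved, so $\vr|\vv|^2$ and $\theta p$ are bounded in $L^\infty L^1$. All norms on $X_n$ are equivalent, and \eqref{A6} gives $\ep\|\nabla\vv\|_{L^2}^2\le c(1+\|\nabla\vv\|_{L^2})$. By \eqref{max}, $\vr$ is bounded above and away from zero, and hence $\vv$ is bounded. Moving the spatial derivatives in \eqref{A1}, \eqref{A2} onto the test functions, we see that $\int\vr\,\phi\cdot\phi'$ and $\int\vr\vv\cdot\phi$ have bounded time derivatives. Thus $\vv$ is bounded in $\mathcal X$.
\end{proof}

\subsection{Uniform bounds}\label{UB}

All bounds in this subsection are independent of $n$ and $\ep$. We write $\vm=\vr\vu$ and $q=\frac{2\gamma}{\gamma+1}>\frac32$.

\Step{1: Energy estimates}
Adding \eqref{A6} and the integral of \eqref{A3} gives
\begin{equation}\label{en}
\ddt\int\big(\tfrac12\vr|\vu|^2+E\big)=\int\vm\cdot\vf .
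\end{equation}
By conservation of mass, Gronwall's lemma and \eqref{T2},
\begin{equation}\label{B1}
\vr^\gamma,\ \vt^4,\ p,\ E,\ \vr|\vu|^2\bin L^\infty L^1,\qquad \vm\bin L^\infty L^q .
\end{equation}

\Step{2: Entropy estimates}
For smooth $\varphi\ge0$, multiplication of \eqref{A7} by $\varphi/\vt$ yields
\begin{equation}\label{ent}
\ddt\int S\varphi\ge\int S\partial_t\varphi+(S\vu-\kappa\nabla\log\vt-\ep\nabla S)\cdot\nabla\varphi+\sigma\varphi .
\end{equation}
Take $\varphi=1$ and use \eqref{T3}. This bounds $\sigma$ in $L^1$ and $\vr\log\vt$ in $L^\infty L^1$. In particular, the gradients of $\log\vt$, $\vt$ and $(1+\vt)^{\alpha/2}$ are bounded in $L^2$.

The mean value $\langle v\rangle$ of $v=\log\vt$ is controlled by Poincar\'e's inequality, because
\[
|\langle v\rangle|\int\vr\le\int\vr|v|+\|\vr\|_{L^2(\Omega)}\|v-\langle v\rangle\|_{L^2(\Omega)} .
\]
By \eqref{B1}, at each time $\vt\le c$ on at least half of $\Omega$. Consequently,
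\begin{equation}\label{B2}
\log\vt,\ \vt,\ (1+\vt)^{\alpha/2}\bin L^2W^{1,2}\subset L^2L^6 .
\end{equation}

\Step{3: Velocity estimates}
Put $W=(1+\vt)^\alpha(1+E)^{2/3}$. H\"older's inequality gives
$\int W\le\|(1+\vt)^{\alpha/2}\|_{L^6(\Omega)}^2\|1+E\|_{L^1(\Omega)}^{2/3}$. Thus
\begin{equation}\label{B3}
W\bin L^1,\qquad \vt\bin L^{\alpha+8/3}\subset L^{8+\beta}.
\end{equation}
Since $\Pi\le c(1+\vt)^{8/3}(1+E)^{1/3}$ and $\alpha\ge\frac{16}3+\beta$,
\begin{equation}\label{PiW}
(1+\vt)^\beta\Pi^2\le cW,\qquad \Pi\,|\Div\vu|\le c\sqrt{WD}.
\end{equation}
Integrating \eqref{A5} and using Young's inequality, we obtain
\begin{equation}\label{diss}
\iint D+\ep P''|\nabla\vr|^2\le c .
\end{equation}
Now $|\bS|^2\le cD$ and $|\nabla\vu+\nabla^t\vu|^{3/2}\le cD+(1+\vt)^{3\beta}$, where $3\beta\le8+\beta$ because $\beta\le4$. By Korn's inequality,
\begin{equation}\label{B4}
\bS\bin L^2,\qquad \vu\bin L^{3/2}W_0^{1,3/2}\subset L^{3/2}L^3 .
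\end{equation}
Next, \eqref{A4} with $B=\vr\log\vr$ reads, after integration,
\begin{equation}\label{log}
\Big[\int\vr\log\vr\Big]_0^\tau+4\ep\int_0^\tau\!\!\int|\nabla\sqrt\vr|^2=-\int_0^\tau\!\!\int\vr\Div\vu .
\end{equation}
Therefore
\begin{equation}\label{B5}
\sqrt\ep\,\nabla\sqrt\vr\bin L^2 .
\end{equation}

\Step{4: Fluxes and time derivatives}
We claim that
\begin{equation}\label{B6}
S\bin L^2\cap L^\infty L^1,\qquad \vm\otimes\vu,\ S\vu,\ \kappa\nabla\log\vt\bin L^{1+}.
\end{equation}
The first bound follows from $|S|\le c\Sigma$. For $\vm\otimes\vu$ use $\frac1q+\frac13<1$. For $S\vu$ note that
\[
|S\vu|\le c(1+\vr^{\gamma/3}+\vt^3)|\vu|+c(\vt+|\log\vt|)|\vm| .
\]
Interpolation between $L^\infty L^4$ and $L^8$ bounds $\vt^3$, and so the first bracket, in $L^{16/3}L^{16/9}$. Its product with $\vu\in L^{3/2}L^3$ is bounded in $L^{1+}$. The second product is bounded in $L^2L^{6/5}$. Finally, $\kappa|\nabla\log\vt|\le\sqrt{\kappa\sigma}$, and $\kappa$ is bounded in $L^{1+}$ by \eqref{B3}.

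The artificial term in \eqref{ent} is small. Indeed,
\[
|\nabla\Sigma|\le c\big(\vr^{\gamma/3-1/2}+\sqrt\vr\,(\vt+|\log\vt|)\big)|\nabla\sqrt\vr|+c(\vt^2+\vr)\big(|\nabla\vt|+|\nabla\log\vt|\big),
\]
so $\sqrt\ep\,\Sigma$ is bounded in $L^1W^{1,1}$. Integration by parts and the trace inequality give
\begin{equation}\label{small}
\int_0^T\Big|\ep\int\nabla S\cdot\nabla\varphi\Big|\le c(\varphi)\,\ep\int_0^T\Big(\int\Sigma+\int_{\partial\Omega}\Sigma\Big)\le c(\varphi)\sqrt\ep .
\end{equation}

Let $b\in C^2[0,\infty)$ with $b$, $\vr b'$ and $\vr b''$ bounded. For fixed $\phi\in C_c^\infty(\Omega)$, respectively $\phi\in X_n$ in the case of $\vm$,
\begin{equation}\label{B7}
\int\vr\phi,\ \int\vm\cdot\phi\bin W^{1,2}(0,T),\qquad \int b(\vr)\phi,\ \int S\phi\bin BV(0,T).
\end{equation}
The first three bounds follow from \eqref{A1}, \eqref{A2}, \eqref{A4} and \eqref{B5}. For the last we may assume $\phi\ge0$. Then $\int S\phi$ is bounded, and by \eqref{ent} the negative part of its derivative is bounded in $L^1(0,T)$.

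\section{Compactness}\label{c}

\subsection{Momentum and temperature}

Let $[\vr_j,\vt_j,\vu_j]$ be approximate solutions with parameters $n_j\to\infty$ and $\ep_j\in(0,1]$. We write $S_j=S_{n_j}(\vr_j,\vt_j)$, and similarly for the other quantities.

\begin{Lemma}\label{Lc}
Along a subsequence, $\vu_j\rightharpoonup\vu$ in $L^{3/2}W_0^{1,3/2}$, $\vt_j\to\vt>0$ a.e., and
\begin{gather*}
\vr_j\to\vr\ \text{in }C_{\rm weak}([0,T];L^\gamma(\Omega)),\qquad
\vm_j\to\vm=\vr\vu\ \text{in }C_{\rm weak}([0,T];L^q(\Omega)),\\
\vm_j\otimes\vu_j\rightharpoonup\vm\otimes\vu\ \text{in }L^1,\qquad \bS_j\rightharpoonup\bS(\vt,\nabla\vu)\ \text{in }L^2 .
\end{gather*}
\end{Lemma}

\begin{proof}
The convergence of $\vr_j$ and $\vm_j$ follows from \eqref{B1}, \eqref{B7} and the Arzel\`a--Ascoli theorem. Since $q'<3$, Rellich's theorem shows that $\vu_j$ is $x$-equicontinuous in $L^{3/2}L^{q'}$. Lemma \ref{Lprod} then identifies the limits of $\vr_j\vu_j$ and $\vm_j\otimes\vu_j$.

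Let $\vt$ be the weak limit of $\vt_j$ in $L^2W^{1,2}$. It is positive a.e.\ by \eqref{B2} and the convexity of $-\log$. Lemma \ref{Lprod} with $l_1=l_2=2$, together with \eqref{B3}, \eqref{B6} and \eqref{B7}, gives
\begin{equation}\label{c1}
S_j(\vt_j-\vt)\rightharpoonup0,\qquad b(\vr_j)(\vt_j-\vt)\rightharpoonup0\qquad\text{in }L^1
\end{equation}
for $b\in C_c^2[0,\infty)$. Fix $k>1$ and $\delta>0$. On $[0,\infty)\times[1/k,k]$, the functions $S_{n_j}$ converge locally uniformly and are $O(1+\vr^{\gamma/3})$. Hence there is a finite sum $\sum b_i(\vr)h_i(\vt)$, with $b_i\in C_c^2[0,\infty)$ and $h_i$ continuous, which differs from $S_{n_j}$ there by at most $\delta(1+\vr^{\gamma/2})$ for large $j$. As $\delta$ is arbitrary, \eqref{c1} implies
\[
\iint_{\{1/k\le\vt\le k\}}\big(S_{n_j}(\vr_j,\vt_j)-S_{n_j}(\vr_j,\vt)\big)(\vt_j-\vt)\to0 .
\]
By \eqref{T0}, the integrand is at least $c^{-1}|\vt_j-\vt|^4$. So $\vt_j\to\vt$ a.e.\ along a subsequence, and (E) identifies the limit of $\bS_j$.
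\end{proof}

Suppose that, in addition,
\begin{equation}\label{strong}
\vr_j\to\vr\ \text{in }L^\gamma,\qquad \ep_j\to\ep\ge0 .
\end{equation}
By Vitali's theorem, $p_j,E_j,Q_j,S_j$ then converge in $L^1$ to the original, unaveraged functions of $(\vr,\vt)$. We can pass to the limit in \eqref{A1}, and in \eqref{A2} for $\phi\in\bigcup X_n$. By density,
\begin{equation}\label{lim}
\begin{gathered}
\partial_t\vr+\Div(\vm-\ep\nabla\vr)=0,\\
\partial_t\vm+\Div\big(\vm\otimes\vu-\bS-\ep\nabla(\vm+\vu)\big)+\nabla p=\vr\vf
\end{gathered}
\end{equation}
hold with data $\vr_0$, $\vr_0\vu_0$ and with the test functions of Section \ref{WS}. The main task is to achieve \eqref{strong} with $\ep=0$.

\subsection{The Galerkin limit}

Fix $\ep>0$ and let $n\to\infty$. By \eqref{diss}, $\vu$ is bounded in $L^2W^{1,2}$. For $r=\vr^{\gamma/3}$, identity \eqref{A4} with $B=r^2$ gives
\[
\ddt\int r^2+2\ep\int|\nabla r|^2\le c\,\|r\|_{L^3(\Omega)}\|r\|_{L^6(\Omega)}\|\Div\vu\|_{L^2(\Omega)} .
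\]
Thus $r$ is bounded in $L^2W^{1,2}\cap L^\infty L^3\subset L^4$, that is, $\vr$ is bounded in $L^{4\gamma/3}$. By \eqref{B5}, $\vr$ is also bounded in $L^2W^{1,3/2}$. Equation \eqref{A1} and the Aubin--Lions lemma now give \eqref{strong} along a subsequence.

We obtain a solution $[\vr_\ep,\vt_\ep,\vu_\ep]$ of \eqref{lim} with $r_\ep,\vu_\ep\in L^2W^{1,2}$. Put
\[
L_\ep=\partial_t+\vu_\ep\cdot\nabla-\ep\Delta .
\]
Passing to the limit in \eqref{A4} for the convex function $B=\vr^{\gamma/3}$, and in \eqref{log}, we get
\begin{equation}\label{sub}
L_\ep r_\ep\le-\frac\gamma3\,r_\ep\Div\vu_\ep,\qquad
\Big[\int\vr_\ep\log\vr_\ep\Big]_0^\tau\le-\int_0^\tau\!\!\int\vr_\ep\Div\vu_\ep ,
\end{equation}
in distributions and for a.a.\ $\tau$, respectively.

The bounds \eqref{B1}, \eqref{B2}, \eqref{B3}, \eqref{B4}, \eqref{B5}, \eqref{B7}, and those on $S$ and $\vm\otimes\vu$ in \eqref{B6}, pass to the limit, uniformly in $\ep$. They are the only bounds used in Lemma \ref{Lc}. That lemma therefore applies to the new triples as well.

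\subsection{Density}

\begin{Proposition}\label{Pd}
There is a sequence $\ep_j\to0$ such that $\vr_{\ep_j}$ converges strongly in $L^\gamma$.
\end{Proposition}

\begin{proof}
We write $j$ for the index $\ep_j$ and assume the convergences of Lemma \ref{Lc}. By \eqref{B5} and the formula $\nabla\vm_j=\vr_j\nabla\vu_j+2\sqrt{\vr_j}\,\vu_j\otimes\nabla\sqrt{\vr_j}$, the terms $\ep_j\nabla\vr_j$ and $\ep_j\nabla(\vm_j+\vu_j)$ tend to zero in $L^1$. In particular, (DL) applies to the limit $[\vr,\vu]$.

\Step{1: The pressure near the boundary}
Let $d$ be the distance to $\partial\Omega$, and let $N\in C^1(\Ov\Omega;\mathbb R^3)$ equal $\nabla d$ near $\partial\Omega$. The Lipschitz field $\Phi=\min(d,h)N$ vanishes on $\partial\Omega$. It is admissible in the momentum equation \eqref{lim}, since all fluxes there are integrable. For small $h$,
\[
\Phi=O(h),\qquad \nabla\Phi=1_{\{d<h\}}\nabla d\otimes\nabla d+O(h),\qquad \Div\Phi=1_{\{d<h\}}+O(h).
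\]
It follows that
\begin{equation}\label{bdry}
\limsup_j\iint_{\{d<h\}}p_j\le ch+\sup_j\iint_{\{d<h\}}\big(|\vm_j\otimes\vu_j|+|\bS_j|\big)\to0\qquad\text{as }h\to0 .
\end{equation}

\Step{2: The equation for the potential}
Fix $0\le\varphi\in C_c^\infty(\Omega_T)$ and an open set $U\Subset\Omega$ with $\operatorname{supp}\varphi\subset(0,T)\times U$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\Ov U$, and define
\[
\Psi_j=\Delta^{-1}\Div(\chi\vm_j),\qquad G_j=p_j-\lambda(\vt_j)\Div\vu_j,\qquad \lambda=\tfrac43\mu+\eta .
\]
The potentials are bounded in $L^\infty W^{1,q}$. Since $q>\frac32$ and $\vm_j(t)\rightharpoonup\vm(t)$ for each $t$,
\begin{equation}\label{Psi}
\Psi_j\to\Psi=\Delta^{-1}\Div(\chi\vm)\quad\text{in }L^3 .
\end{equation}
Multiply the momentum equation by $\chi$ and apply $\Delta^{-1}\Div$. With summation over $i$ and $k$, we have $\vu_j\cdot\nabla\Psi_j=u_j^i\cR_{ik}(\chi m_j^k)$ and $\cR_{ik}\partial_i(\chi u_j^k)=\Div(\chi\vu_j)$. Hence, in $(0,T)\times U$,
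\begin{equation}\label{pot}
L_j\Psi_j=-G_j+R_j,
\end{equation}
\[
R_j=[u_j^i,\cR_{ik}](\chi m_j^k)-2[\mu(\vt_j),\cR_{ik}]\partial_i(\chi u_j^k)+\ep_j\Div\vu_j+\Delta^{-1}\Div(\chi\vr_j\vf)+h_j .
\]
Here $h_j$ collects the remaining terms, each of which contains a derivative of $\chi$. They are derivatives of Newtonian potentials whose sources are bounded in $L^{3/2}L^1$ and supported away from $\Ov U$. So $h_j$ is bounded in $L^{3/2}(0,T;C^1(\Ov U))$.

\emph{On $(0,T)\times U$, the sequence $R_j$ is bounded in $L^{1+}$ and $x$-equicontinuous in $L^1$.} This is clear for the last three terms. For the commutators we use Lemma \ref{Lcom}, with $l_1\in(q',3)$, $l_2=q$ for the first and $l_1=4$, $l_2=\frac32$ for the second. It bounds both in $L^{3/2}L^l$ for some $l>1$. At the times when
\[
\|\vu_j(t)\|_{W^{1,3/2}(\Omega)}+\|\mu(\vt_j(t))\|_{W^{1,2}(\Omega)}\le M,
\]
the lemma and Rellich's theorem place them in a compact subset of $L^1(\Omega)$ depending only on $M$. The other times form a set of measure at most $cM^{-3/2}$, so their contribution in $L^1$ is uniformly small for large $M$. This proves the claim.

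\Step{3: The convexity inequality}
Let $b:\mathbb R\to[0,1]$ be continuous and nondecreasing, $\zeta\in C^\infty(\Ov{\Omega_T})$ and $\delta>0$. Put
\[
z_j=r_j+\frac{\Psi_j-\zeta}\delta,\qquad Y_j=L_j(\zeta-\Psi_j)=G_j-R_j+L_j\zeta .
\]
We claim that
\begin{equation}\label{key}
\boxed{\ \iint\varphi\,b(z_j)\,Y_j\le c\,\big(\delta+\|\Psi_j-\zeta\|_{L^3}\big)\ }
\end{equation}
with $c$ independent of $j$, $b$, $\zeta$ and $\delta$.

By \eqref{sub}, $\delta L_jz_j\le-Y_j-\frac\gamma3\delta r_j\Div\vu_j$. The function $\Gamma(z)=\int_0^zb$ is convex and nondecreasing, so
\begin{equation}\label{kato}
\delta L_j\Gamma(z_j)\le-b(z_j)\Big(Y_j+\frac\gamma3\delta r_j\Div\vu_j\Big).
\end{equation}
To justify this instance of Kato's inequality, note that $\vu_j\cdot\nabla z_j\in L^1$. Thus $(\partial_t-\ep_j\Delta)z_j\le g$ with an integrable $g$. This inequality is preserved by mollification in $(t,x)$. Apply the chain rule to the mollified function and remove the mollification. Since $b$ is bounded and continuous, the result is $(\partial_t-\ep_j\Delta)\Gamma(z_j)\le b(z_j)g$, which is \eqref{kato}.

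By \eqref{B4},
\begin{equation}\label{dual}
\Big|\iint\varphi\,L_jv\Big|=\Big|\iint v\,\big(\partial_t\varphi+\Div(\varphi\vu_j)+\ep_j\Delta\varphi\big)\Big|\le c(\varphi)\|v\|_{L^3}.
\end{equation}
Test \eqref{kato} with $\varphi$ and use \eqref{dual}. Since $|\delta\Gamma(z_j)|\le\delta r_j+|\Psi_j-\zeta|$ and $r_j$ is bounded in $L^3$, we obtain \eqref{key}.

\Step{4: Absence of concentrations}
Fix $\zeta$ and $\delta$. Take $b=0$ on $(-\infty,k]$ and $b=1$ on $[2k,\infty)$. On $\operatorname{supp}\varphi$ the difference $Y_j-p_j$ is bounded in $L^{1+}$, and the measure of $\{z_j>k\}$ tends to zero as $k\to\infty$, uniformly in $j$. As $p_j\ge0$ and $\vr_j^\gamma\le c(1+p_j)$, \eqref{key} gives
\[
\limsup_{k\to\infty}\,\limsup_j\iint_{\{z_j\ge2k\}}\varphi\,\vr_j^\gamma\le c\,\big(\delta+\|\Psi-\zeta\|_{L^3}\big).
\]
On the set $\{r_j>4k,\ z_j<2k\}$ we have $r_j/2<r_j-z_j$, and so
\[
\vr_j^\gamma=r_j^3\le8\delta^{-3}|\Psi_j-\zeta|^3 .
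\]
The right side is equi-integrable by \eqref{Psi}. Therefore
\[
\limsup_{k\to\infty}\,\limsup_j\iint_{\{r_j>4k\}}\varphi\,\vr_j^\gamma\le c\,\big(\delta+\|\Psi-\zeta\|_{L^3}\big).
\]
The left side does not depend on $\delta$ or $\zeta$, so it is zero. The cutoff $\varphi$ was arbitrary. The strip along $\partial\Omega$ is controlled by \eqref{bdry}, and short time intervals by \eqref{B1}. Hence $\vr_j^\gamma$ is equi-integrable on $\Omega_T$. By \eqref{T2} and \eqref{B3}, so are $p_j$ and $G_j$.

\Step{5: An inequality for the effective viscous flux}
The sequence $-G_j+R_j-\vu_j\cdot\nabla\Psi_j$ is now equi-integrable, so \eqref{pot} shows that $\partial_t\Psi\in L^1((0,T)\times U)$. Work on a cylinder $\mathcal O\Subset(0,T)\times U$ containing $\operatorname{supp}\varphi$. Let $\zeta_j$ be mollifications of $\Psi$ in $(t,x)$, with radii tending to zero so slowly that $\ep_j\Delta\zeta_j\to0$ uniformly. Then $\zeta_j\to\Psi$ in $L^3$. On $\mathcal O$ we also have $\partial_t\zeta_j\to\partial_t\Psi$ in $L^1$ and $\nabla\zeta_j\to\nabla\Psi$ in $L^3L^{3/2}$. With $\zeta=\zeta_j$ it follows that
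\[
Y_j=G_j+V_j+o(1)\ \text{ in }L^1(\mathcal O),\qquad V_j=\partial_t\Psi+\vu_j\cdot\nabla\Psi-R_j .
\]
The sequence $V_j$ is equi-integrable and $x$-equicontinuous in $L^1$, by Step 2 and the $x$-equicontinuity of $\vu_j$ in $L^{3/2}L^{q'}$. By \eqref{dual}, $Y_j\to0$ in distributions. Hence $V_j\rightharpoonup-\Ov G$.

For $k\in\mathbb N$ let $T_k(\vr)=k\vr/(k+\vr)$. Apply \eqref{key} with
\[
b(z)=k^{-1}T_k\big(z_+^{3/\gamma}\big),\qquad \zeta=\zeta_j,\qquad \delta=\|\Psi_j-\zeta_j\|_{L^3}^{1/2}+1/j .
\]
The right side tends to zero. Moreover $z_j-r_j\to0$ in $L^3$, and $b$ is uniformly continuous, so $kb(z_j)-T_k(\vr_j)\to0$ boundedly and in measure. Therefore
\[
\limsup_j\iint\varphi\,T_k(\vr_j)(G_j+V_j)\le0 .
\]
By \eqref{B7} and Lemma \ref{Lprod} with $l_1=l_2=1$, $T_k(\vr_j)V_j\rightharpoonup-\Ov{T_k}\;\Ov G$. Since $\varphi$ is arbitrary, $\Ov{T_kG}\le\Ov{T_k}\;\Ov G$ a.e.\ in $\Omega_T$. By (E), this means
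\begin{equation}\label{flux}
\Ov{T_k\,p}-\Ov{T_k}\;\Ov p\le\lambda(\vt)\big(\Ov{T_k\Div\vu}-\Ov{T_k}\Div\vu\big).
\end{equation}

\Step{6: Absence of oscillations}
By concavity, $\Ov{T_k}=T_k(\hat\vr)$ for a function $0\le\hat\vr\le\vr$. The pressure increases with the density, so
\[
\big(T_k(\vr_j)-T_k(\hat\vr)\big)\big(p_j-p(\hat\vr,\vt_j)\big)\ge0 .
\]
Since $p(\hat\vr,\vt_j)$ converges strongly in $L^1$, the weak limit of this product is the left side of \eqref{flux}. As $\lambda(\vt)>0$, we get $\Ov{T_k\Div\vu}\ge\Ov{T_k}\Div\vu$. Because $\gamma>3$, $\sup_j\|\vr_j-T_k(\vr_j)\|_{L^3}\to0$ as $k\to\infty$. Hence
\[
\Ov{\vr\Div\vu}\ge\vr\Div\vu .
\]
Compare the second inequality in \eqref{sub} with \eqref{ren} for $B=\vr\log\vr$ and $\varphi=1$, and integrate in $\tau$. The result is
\[
\limsup_j\iint\vr_j\log\vr_j\le\iint\vr\log\vr .
\]
By weak lower semicontinuity, the nonnegative functions $B(\vr_j)+B(\vr)-2B(\frac{\vr_j+\vr}2)$ tend to zero in $L^1$. Strict convexity forces $\vr_j\to\vr$ in measure. By Step 4 the convergence holds in $L^\gamma$.
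\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{f}

Take $\ep_j$ from Proposition \ref{Pd}. For each $j$ choose an approximate solution $[\vr_j,\vt_j,\vu_j]$, with parameters $\ep_j$ and $n_j\ge j$, such that $\|\vr_j-\vr_{\ep_j}\|_{L^\gamma}\le1/j$. A subsequence has the convergences of Lemma \ref{Lc} and satisfies \eqref{strong} with $\ep=0$. We may also assume that $\vr_j\to\vr$ a.e.\ and that, for a.a.\ $\tau$, $\vr_j(\tau)$ converges in $L^\gamma(\Omega)$ and $S_j(\tau)$, $Q_j(\tau)$ converge in $L^1(\Omega)$.

\Step{1: Mass, momentum and total energy}
Equations \eqref{lim} and (DL) give the renormalized equation of continuity and \eqref{w2}. The regularity stated in the theorem follows from (DL), \eqref{B1}, \eqref{B2} and \eqref{B4}. Since $\frac12\vr_j|\vu_j|^2+E_j\rightharpoonup\frac12\vr|\vu|^2+E$ in $L^1$, the time-integrated form of \eqref{en} holds in the limit for a.a.\ $\tau$. This is equivalent to \eqref{w4}.

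\Step{2: Entropy}
Integrate \eqref{ent} over $(0,\tau)$. The artificial term disappears by \eqref{small}, and $S_j\vu_j\rightharpoonup S\vu$ by (E) and \eqref{B6}.

The fields $\kappa_j\nabla\log\vt_j$ and $\sqrt{\kappa_j}\,\nabla\log\vt_j$ are the gradients of
\[
\int_1^{\vt_j}\frac{\kappa_{n_j}(z)}z\,{\rm d}z\qquad\text{and}\qquad\int_1^{\vt_j}\frac{\sqrt{\kappa_{n_j}(z)}}z\,{\rm d}z .
\]
These functions converge a.e.\ and are bounded in $L^{1+}$. So the two fields converge weakly to $\kappa\nabla\log\vt$ in $L^1$ and to $\sqrt\kappa\,\nabla\log\vt$ in $L^2$, respectively. The production $\sigma_j$ is the sum of the squares of the second field and of
\[
\sqrt{\frac{\mu(\vt_j)}{2\vt_j}}\Big(\nabla\vu_j+\nabla^t\vu_j-\frac23\Div\vu_j\,\mathbb I\Big),\qquad
\sqrt{\frac{\eta(\vt_j)}{\vt_j}}\,\Div\vu_j .
\]
Rule (E) identifies their weak limits in $L^2$. Lower semicontinuity gives \eqref{w3}.

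\Step{3: Thermal energy}
By \eqref{A5}, $\ddt\int Q_j\ge\int\bS_j:\nabla\vu_j-\pi_j\Div\vu_j$. The dissipation is lower semicontinuous as in Step 2, and $(1+\vt_j)^{-\beta/2}\Div\vu_j\rightharpoonup(1+\vt)^{-\beta/2}\Div\vu$ in $L^2$. To obtain \eqref{w5}, it thus suffices to show that $(1+\vt_j)^{\beta/2}\pi_j$ converges strongly in $L^2((0,\tau)\times\Omega)$. This sequence converges a.e., and on $\{\vt_j\le2k\}$ it is bounded in $L^3$. By Vitali's theorem we need only
\begin{equation}\label{tail}
\lim_{k\to\infty}\limsup_j\int_0^\tau\!\!\int_{\{\vt_j>2k\}}(1+\vt_j)^\beta\,\Pi_j^2=0 .
\end{equation}
The integrand is at most $c(1+\vt_j)^{16/3+\beta-\alpha}W_j$. So \eqref{tail} follows from \eqref{B3} if $\alpha>\frac{16}3+\beta$.

\Step{4: The endpoint $\alpha=\frac{16}3+\beta$}
Here the uniform bounds are borderline, and one more estimate is required. Let $k>\sup_n\sup\vt_{0,n}$. For an approximate solution, with the index $j$ omitted, set
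\[
H=\big(E-kS-F(\vr,k)\big)1_{\{\vt>k\}}=\int_k^{\max(\vt,k)}\Big(1-\frac kz\Big)Q_\vt(\vr,z)\,{\rm d}z\ge0 .
\]
This is a locally $C^{1,1}$ function of $(\vr,\vt)$, so $H\in\mathcal W$. It vanishes at $t=0$, and $\cL H=0$ a.e.\ on $\{\vt\le k\}$. On $\{\vt>k\}$, relations \eqref{A3}, \eqref{A4} and \eqref{A7} give
\[
\cL H\le\Big(1-\frac k\vt\Big)(\Delta K+D)-\big(\pi(\vr,\vt)-\pi(\vr,k)\big)\Div\vu+\ep F_{\vr\vr}(\vr,k)|\nabla\vr|^2 .
\]
On this set $|\pi(\vr,k)|\le c\Pi(\vr,\vt)$. Integrate, use \eqref{PiW} and \eqref{diss}, and write $F(\cdot,k)=P+B$. As $F_{\vr\vr}\ge0$, we find
\begin{equation}\label{hot}
k\int_0^\tau\!\!\int_{\{\vt>k\}}\kappa|\nabla\log\vt|^2\le c+\ep\int_0^\tau\!\!\int B''|\nabla\vr|^2,
\end{equation}
with $c$ independent of $j$ and $k$. Since $\vr B'-B=\pi(\vr,k)$, identity \eqref{A4} shows that the last term equals
\[
-\Big[\int B(\vr)\Big]_0^\tau-\int_0^\tau\!\!\int\pi(\vr,k)\Div\vu .
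\]
For fixed $k$, both $B=Q(\cdot,k)-kS(\cdot,k)$ and $\pi(\cdot,k)$ are $O(1+\vr^{\gamma/3})$. By \eqref{strong}, this expression converges as $j\to\infty$ to the same expression for the limit $[\vr,\vu]$ and the unaveraged $B$. That $B$ satisfies \eqref{renB}, because $B(0)=-\frac a3k^4=-\pi(0,k)$. Hence the limit is zero by \eqref{ren}.

For large $k$, the function $v_j=\big((1+\vt_j)^{\alpha/2}-(1+k)^{\alpha/2}\big)_+$ vanishes on at least half of $\Omega$ at each time. On $\{\vt_j>2k\}$ we have $(1+\vt_j)^\alpha\le cv_j^2$. The inequalities of H\"older and Sobolev--Poincar\'e, together with \eqref{hot}, yield
\[
\limsup_j\int_0^\tau\!\!\int_{\{\vt_j>2k\}}W_j\le c\limsup_j\int_0^\tau\!\!\int|\nabla v_j|^2\le\frac ck .
\]
In view of \eqref{PiW}, this gives \eqref{tail}, and with it \eqref{w5}. The proof of Theorem \ref{Tmain} is complete. \qed

\end{document}
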